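\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\comi}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\CL}{\mathcal L}
\newcommand{\CG}{\mathcal G}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title[A short proof of Gevrey regularity]{A short proof of Gevrey regularity for mild solutions to the non-cutoff Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duan, Li and Liu proved that small mild solutions of the non-cutoff Boltzmann equation on the torus, with data in the Wiener algebra, become Gevrey regular in space and velocity, with bounds uniform in time. We derive their theorem from one energy estimate for the powers of two vector fields. The fields are chosen so that their commutator with the transport operator produces damping. No symbolic calculus, subelliptic estimate or regularization operator is needed. The same argument gives the better Gevrey index of Chen, Li and Xu together with the time weights of Li, Liu and Wang.
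\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Global solutions of the non-cutoff Boltzmann equation near a Maxwellian were first constructed by Gressman--Strain \cite{GS} and Alexandre--Morimoto--Ukai--Xu--Yang \cite{AMUXY12}, in Sobolev spaces that embed into $L^\infty$ in the space variable. Duan--Liu--Sakamoto--Strain \cite{DLSS} later replaced these spaces by the Wiener algebra, so that no derivative of the initial datum is required. Duan--Li--Liu \cite{DLL} then showed that the resulting solutions are Gevrey regular at every positive time.

The proof in \cite{DLL} rests on a subelliptic estimate, obtained with the Wick quantization and the symbolic calculus of \cite{AHL}. It also involves two layers of regularization, separate inductions in space and in velocity, and an iteration scheme for the first two velocity derivatives. Our purpose is to give a proof that needs none of these. As in \cite{DLL}, we start from the existence theorem of \cite{DLSS}. From the theory of the collision operator we use only the three basic inequalities of \cite{GS} recalled in Proposition \ref{prop:GS}.

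\subsection{Boltzmann equation}
With $\T^3=(\R/2\pi\Z)^3$, we consider
\begin{equation}\label{eq:B}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0,\qquad (x,v)\in\T^3\times\R^3,
\end{equation}
where
\[
Q(G,F)=\int_{\R^3}\int_{\mathbb S^2}B(v-v_*,\sigma)\,(G_*'F'-G_*F)\,d\sigma\,dv_* .
\]
Primes and stars indicate evaluation at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
Let $\theta$ be the angle between $\sigma$ and $v-v_*$. The kernel vanishes for $\theta>\pi/2$, and for $0<\theta\le\pi/2$ it satisfies
\begin{equation}\label{eq:kernel}
B=|v-v_*|^\gamma b(\cos\theta),\qquad C_b^{-1}\le\theta^{1+2s}\sin\theta\,b(\cos\theta)\le C_b,\qquad 0\le\gamma\le1,\quad 0<s<1 .
\end{equation}
Put $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F=\mu+\sqrt\mu f$ and $P=\partial_t+v\cdot\nabla_x$. Then \eqref{eq:B} becomes
\begin{equation}\label{eq:f}
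Pf=\CL f+\Gamma(f,f),
\end{equation}
with $\Gamma(g,h)=\mu^{-1/2}Q(\sqrt\mu g,\sqrt\mu h)$ and $\CL h=\Gamma(\sqrt\mu,h)+\Gamma(h,\sqrt\mu)$. The initial perturbation $f_0$ is normalized by
\begin{equation}\label{eq:cons}
\int_{\T^3}\int_{\R^3}(1,v,|v|^2)\sqrt\mu\,f_0\,dv\,dx=0 .
\end{equation}

\subsection{Norms, spaces and results}
We write $\norm\cdot$ and $(\cdot,\cdot)$ for the norm and inner product of the complex space $L^2_v=L^2(\R^3)$, and $\comi v=(1+|v|^2)^{1/2}$. The Fourier coefficients in $x$ are $\hat f(t,k)=\int_{\T^3}e^{-ik\cdot x}f(t,x,\cdot)\,dx$, and
\[
\norm{f_0}_{L^1_kL^2_v}=\sum_{k\in\Z^3}\norm{\hat f_0(k)},\qquad
\norm{f}_{L^1_kL^\infty_TL^2_v}=\sum_{k\in\Z^3}\sup_{0<t<T}\norm{\hat f(t,k)} .
\]
The class $\CG^r(\T^3\times\R^3)$ consists of the smooth functions $f$ for which there is a constant $C$ with $\norm{\partial_x^\alpha\partial_v^\beta f}_{L^2_{x,v}}\le C^{|\alpha|+|\beta|+1}[(|\alpha|+|\beta|)!]^r$ for all $\alpha,\beta\in\Z_+^3$. We fix the notation
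\[
\lambda=\frac1{2s},\qquad \tau=\max\{1,\lambda\},\qquad \phi(t)=\min\{t,1\}.
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:kernel}. There are $\eps_0,C>0$ with the following property. Let $F_0=\mu+\sqrt\mu f_0\ge0$ satisfy \eqref{eq:cons} and $\norm{f_0}_{L^1_kL^2_v}\le\eps_0$. Then \eqref{eq:B} has a unique global mild solution $F=\mu+\sqrt\mu f\ge0$, with $f\in L^1_kL^\infty_TL^2_v$ for every $T>0$. It is smooth for $t>0$, both $f(t)$ and $F(t)$ belong to $\CG^{\frac{1+2s}{2s}}(\T^3\times\R^3)$ for $t>0$, and
\begin{equation}\label{eq:DLL}
\sum_{k\in\Z^3}\sup_{t>0}\phi(t)^{\frac{1+2s}{2s}(m+|\beta|)}\comi k^m\norm{\partial_v^\beta\hat f(t,k)}\le C^{m+|\beta|+1}[(m+|\beta|)!]^{\frac{1+2s}{2s}}
\end{equation}
for all $m\in\Z_+$ and $\beta\in\Z_+^3$. In fact $f(t)$ and $F(t)$ belong to $\CG^\tau(\T^3\times\R^3)$, and
\begin{equation}\label{eq:sharp}
\sum_{k\in\Z^3}\sup_{t>0}\phi(t)^{(\lambda+1)m+\lambda|\beta|}\comi k^m\norm{\partial_v^\beta\hat f(t,k)}\le C^{m+|\beta|+1}[(m+|\beta|)!]^{\tau}.
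\end{equation}
\end{theorem}

The statement up to \eqref{eq:DLL} is \cite[Theorem 1.1]{DLL}. Since $\frac{1+2s}{2s}=\lambda+1\ge\tau$ and $\phi\le1$, estimate \eqref{eq:sharp} implies \eqref{eq:DLL}. We shall prove \eqref{eq:sharp} directly.

\subsection{Related literature on regularity}
The diffusive effect of grazing collisions was quantified in \cite{ADVW}. For the inhomogeneous equation, $C^\infty$ smoothing was proved in \cite{AMUXY10} for solutions with some Sobolev regularity, and in \cite{IS} under bounds on the macroscopic quantities. The Gevrey index $\frac{1+2s}{2s}$ was obtained for Sobolev data in \cite{CHLZ}, and for the present class of data in \cite{DLL}.

Two later papers are the closest to ours. Chen--Li--Xu \cite{CLX} lowered the index to $\tau$ by means of the vector fields
\begin{equation}\label{eq:CLX}
t^\nu\partial_{v_j}+\frac{t^{\nu+1}}{\nu+1}\partial_{x_j},\qquad \nu>\lambda+1 .
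\end{equation}
Their estimate carries higher powers of $t$ than \eqref{eq:DLL}, and so does not contain it. Li--Liu--Wang \cite{LLW} then proved \eqref{eq:sharp} for $t\le1$, using $t^\lambda\partial_{v_j}$ and the field \eqref{eq:CLX} with $\nu=\lambda$. Their proof takes as inputs both the subelliptic estimate of \cite{DLL} and the theorem of \cite{CLX}. Thus the improved index and time weights in \eqref{eq:sharp} are due to \cite{CLX,LLW}, and so is the idea of estimating powers of such vector fields. Our contribution is a short proof that uses no result of \cite{DLL,CLX,LLW}.

\subsection{Strategy of the proof}
Consider first the model equation $Pf+(-\Delta_v)^sf=0$. If $H$ is a combination of $\partial_{x_j}$ and $\partial_{v_j}$ with time-dependent coefficients, the only obstacle in the energy estimate for $H^nf$ is the term $n[P,H]H^{n-1}f$, which is of size $n/t$ relative to the derivatives being estimated. The coefficient $1/(\nu+1)$ in \eqref{eq:CLX} removes $\partial_{x_j}$ from this commutator. We take a smaller coefficient and keep that derivative:
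\begin{equation}\label{eq:H}
H_1=t^\lambda\partial_{v_j},\qquad H_2=t^\lambda\partial_{v_j}+\frac{t^{\lambda+1}}{\lambda+2}\partial_{x_j}.
\end{equation}
Then $t[P,H_2]=-H_2+(\lambda+1)H_1$. The first term on the right is a damping of strength $n/t$. Every other commutator term contains $H_1$, which is a pure velocity derivative. After completing a square, the velocity diffusion controls all that is left (Lemma \ref{lem:key}). Gaining coercivity in $x$ from a mixed term in a time-weighted energy is an idea of H\'erau \cite{He} and Villani \cite{Vi}. Here it is built into the vector fields and works at all orders at once.

Two more observations carry this over to \eqref{eq:f}. First, the Leibniz formula for $\Gamma$, used for instance in \cite{AMUXY10,DLL}, lets derivatives fall on the Maxwellian. A complex translation of the Maxwellian amounts to conjugating $\Gamma$ by a real translation and a modulation. Hence Cauchy's inequalities bound all these terms, starting from the usual trilinear estimate (Lemma \ref{lem:hol}). Second, we only have to estimate smooth solutions. These are dense among small solutions, by Galilean invariance and the implicit function theorem. That step is an instance of Angenent's parameter trick \cite{An}.

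\subsection{Arrangement of the paper}
Section \ref{sec:pre} states the results we quote and treats the translated collision operators and the linear equation. Section \ref{sec:short} proves the Gevrey estimate for $0<t\le1$, and Section \ref{sec:all} deduces Theorem \ref{thm:main}. The appendix checks some elementary properties of the dissipation norm.

\section{Preliminaries}\label{sec:pre}

From now on $c$ and $C$ denote positive constants depending only on the kernel $B$. Let $d(v,v')^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$. We denote by $D$ the Hilbert space $N^{s,\gamma}$ of \cite{GS}, whose norm is given by
\[
|h|_D^2=\norm{\comi v^{s+\gamma/2}h}^2+\iint_{d\le1}K\,|h(v)-h(v')|^2\,dv\,dv',\qquad
K=\frac{(\comi v\comi{v'})^{(\gamma+2s+1)/2}}{d(v,v')^{3+2s}} .
\]
Its antidual is $D'$, so that $D\subset L^2_v\subset D'$.

\begin{proposition}[{\cite[Theorem 2.1 and (2.13)--(2.15)]{GS}}]\label{prop:GS}
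Under \eqref{eq:kernel}, all Schwartz functions $g,h$ satisfy
\begin{align}
|\Gamma(g,h)|_{D'}&\le C\norm g\,|h|_D,\label{eq:tri}\\
c|h|_D^2&\le-\RE(\CL h,h)+C\norm h^2,\label{eq:coer}\\
\norm h_{H^s(\R^3)}&\le C|h|_D.\label{eq:Hs}
\end{align}
\end{proposition}

The complex case follows from the real one by taking real and imaginary parts.

\begin{proposition}[{\cite[Theorem 2.1]{DLSS}}]\label{prop:DLSS}
There are $\eps_0,C_0>0$ such that, for data as in Theorem \ref{thm:main}, equation \eqref{eq:f} has a unique global mild solution with $f|_{t=0}=f_0$. It satisfies $\mu+\sqrt\mu f\ge0$ and
\[
\sum_{k\in\Z^3}\Big(\sup_{t>0}\norm{\hat f(t,k)}^2+\int_0^\infty|\hat f(t,k)|_D^2\,dt\Big)^{1/2}\le C_0\norm{f_0}_{L^1_kL^2_v}.
\]
\end{proposition}

In \cite{DLSS} the dissipation is measured by the triple norm of \cite{AMUXY12}. This is equivalent to $|\cdot|_D$, because both squared norms are equivalent to $\norm h^2-(\CL h,h)$; see \cite[Propositions 2.1 and 2.2]{AMUXY12}. Of the notion of mild solution, we use only that \eqref{eq:f} holds in the sense of distributions.

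Write $T_ah=h(\cdot+a)$. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:D}
If $|a|\le1$ and $\chi\in W^{1,\infty}(\R^3)$, then $|T_ah|_D\le C|h|_D$ and $|\chi h|_D\le C\norm\chi_{W^{1,\infty}}|h|_D$. The Schwartz space embeds continuously in $D$, and $C_c^\infty(\R^3)$ is dense in $D$.
\end{lemma}

By duality the same bounds hold in $D'$. By density, Proposition \ref{prop:GS} extends to $g\in L_v^2$ and $h\in D$.

We next translate the Maxwellian. For $z\in\mathbb C^3$ let $M_z(v)=(2\pi)^{-3/4}e^{-(v+z)\cdot(v+z)/4}$, and set
\[
\Gamma_z(g,h)=\iint B\,M_z(v_*)\,(g_*'h'-g_*h)\,d\sigma\,dv_*,\qquad
\CL_zh=\Gamma_z(M_z,h)+\Gamma_z(h,M_z).
\]
Then $\Gamma_0=\Gamma$ and $\CL_0=\CL$. For real $a$, the substitution $v_*\mapsto v_*+a$ gives
\begin{equation}\label{eq:cov}
T_a\Gamma(g,h)=\Gamma_a(T_ag,T_ah),\qquad T_a\CL h=\CL_aT_ah .
\end{equation}

\begin{lemma}\label{lem:hol}
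On the ball $|z|<1$, the bilinear maps $\Gamma_z:L^2_v\times D\to D'$ and the linear maps $\CL_z:D\to D'$ are uniformly bounded and depend holomorphically on $z$. In particular, for $1\le j\le3$, the maps $\Gamma^{(p)}=\partial_{z_j}^p\Gamma_z|_{z=0}$ and $\CL^{(p)}=\partial_{z_j}^p\CL_z|_{z=0}$ have norm at most $Cp!$.
\end{lemma}

\begin{proof}
Let $z=a+i\xi$ and $Uh(v)=e^{i\xi\cdot(v+a)/2}h(v+a)$. We have
\[
M_z(v)=e^{|\xi|^2/4}e^{-i\xi\cdot(v+a)/2}M_a(v).
\]
Together with \eqref{eq:cov} and the conservation law $v'+v_*'=v+v_*$, this gives
\[
\Gamma_z(g,h)=e^{|\xi|^2/4}\,U\,\Gamma(U^{-1}g,U^{-1}h).
\]
By Lemma \ref{lem:D}, $U^{\pm1}$ are uniformly bounded on $L^2_v$, $D$ and $D'$. So \eqref{eq:tri} bounds $\Gamma_z$ uniformly. For Schwartz functions $g,h,\psi$,
\[
\int\Gamma_z(g,h)\,\psi\,dv=\iiint B\,g_*h\,\big(M_z(v_*')\psi(v')-M_z(v_*)\psi(v)\big)\,d\sigma\,dv_*\,dv .
\]
The azimuthal average of the bracket is $O(\theta^2\comi{v-v_*}^2)$, locally uniformly in $z$, so this expression is holomorphic in $z$. A bounded family of operators whose matrix elements on dense subspaces are holomorphic is holomorphic in norm. This proves the claim for $\Gamma_z$. The claim for $\CL_z$ follows, since $z\mapsto M_z$ is entire with values in the Schwartz space. The last assertion is Cauchy's inequality.
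\end{proof}

We shall work on the time interval $[0,1]$, in the Banach spaces $X$ and $Y$ with norms
\[
\norm f_X=\sum_k\Big(\sup_{0\le t\le1}\norm{\hat f(t,k)}^2+\int_0^1|\hat f(t,k)|_D^2\,dt\Big)^{1/2},\qquad
\norm g_Y=\sum_k\Big(\int_0^1|\hat g(t,k)|_{D'}^2\,dt\Big)^{1/2}.
\]
Elements of $X$ are required to have $\hat f(\cdot,k)\in C([0,1];L^2_v)$ for each $k$. A bounded linear map $D\to D'$ is also bounded from $X$ to $Y$, with no larger norm. As in \cite{DLSS}, a bounded bilinear map $\mathcal B:L^2_v\times D\to D'$, applied pointwise in $(t,x)$, satisfies
\begin{equation}\label{eq:alg}
\norm{\mathcal B(g,h)}_Y\le\norm{\mathcal B}\,\norm g_X\norm h_X .
\end{equation}
To see this, note that its $k$-th Fourier coefficient is $(2\pi)^{-3}\sum_\ell\mathcal B(\hat g(k-\ell),\hat h(\ell))$. Take the norm in $L^2(0,1;D')$ and sum over $k$.

\begin{lemma}\label{lem:lin}
{\rm(i)} Let $k\in\Z^3$ and $u\in L^2(0,1;D)$, and suppose that $g=(\partial_t+ik\cdot v-\CL)u$ lies in $L^2(0,1;D')$. Then $u\in C([0,1];L^2_v)$, the function $\norm u^2$ is absolutely continuous, and
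\begin{equation}\label{eq:energy}
\frac d{dt}\norm u^2+c|u|_D^2\le C\norm u^2+2\RE(g,u),
\end{equation}
with constants independent of $k$.

{\rm(ii)} For $u_0\in L^1_kL^2_v$ and $g\in Y$, the problem $(P-\CL)u=g$, $u(0)=u_0$ has a unique solution $u=S(u_0,g)$ in $X$. The linear map $S:L^1_kL^2_v\times Y\to X$ is bounded.
\end{lemma}

\begin{proof}
Fix $k$. By Lemma \ref{lem:D}, multiplication by $e^{itk\cdot v}$ is a strongly continuous group on $D$ and on $D'$. The classical substitution $w=e^{itk\cdot v}u$ turns the equation into
\[
\partial_tw+A(t)w=e^{itk\cdot v}g,\qquad A(t)=-e^{itk\cdot v}\CL e^{-itk\cdot v}.
\]
The operators $A(t):D\to D'$ are strongly continuous in $t$ and uniformly bounded. By \eqref{eq:coer} they satisfy $\RE(A(t)w,w)\ge c_k|w|_D^2-C\norm w^2$ with $c_k>0$. Under these conditions, Lions' theorem \cite[Chapters 1 and 3]{LM} gives, for each initial value in $L^2_v$, a unique solution $w\in L^2(0,1;D)\cap H^1(0,1;D')$. Moreover, every function in this space is continuous in $L^2_v$ and satisfies $\frac d{dt}\norm w^2=2\RE(\partial_tw,w)$.

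In terms of $u$, the last identity reads $\frac d{dt}\norm u^2=2\RE(\CL u+g,u)$, and \eqref{eq:coer} gives \eqref{eq:energy}. For (ii), solve for each $k$, apply Young's and Gronwall's inequalities to \eqref{eq:energy}, take square roots, and sum over $k$.
\end{proof}

\section{Gevrey smoothing effect for short time}\label{sec:short}

The result of this section requires neither positivity nor the condition \eqref{eq:cons}.

\begin{theorem}\label{thm:short}
There are $\delta,C>0$ such that every solution $f\in X$ of \eqref{eq:f} with $\norm f_X\le\delta$ satisfies
\begin{equation}\label{eq:short}
\sum_k\sup_{0<t\le1}t^{(\lambda+1)m+\lambda|\beta|}\comi k^m\norm{\partial_v^\beta\hat f(t,k)}\le C^{m+|\beta|+1}[(m+|\beta|)!]^\tau
\end{equation}
for all $m\in\Z_+$ and $\beta\in\Z_+^3$.
\end{theorem}

We deduce it from two propositions. Let $X^\infty$ be the set of $f$ such that $\partial_x^\alpha\partial_v^\beta f\in X$ for all $\alpha,\beta$.

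\begin{proposition}[Estimate for smooth solutions]\label{prop:apriori}
There are $\delta_1,C>0$ such that \eqref{eq:short} holds for every solution $f\in X^\infty$ of \eqref{eq:f} with $\norm f_X\le\delta_1$.
\end{proposition}

\begin{proposition}[Density of smooth solutions]\label{prop:dense}
There is $\delta_2>0$ such that every solution $f\in X$ of \eqref{eq:f} with $\norm f_X\le\delta_2$ is the limit in $X$ of solutions of \eqref{eq:f} that belong to $X^\infty$.
\end{proposition}

\subsection{Commutator with the transport operator}
Fix $j\in\{1,2,3\}$ and let $H_1,H_2$ be given by \eqref{eq:H}. Since $[P,\partial_{v_j}]=-\partial_{x_j}$ and $t^{\lambda+1}\partial_{x_j}=(\lambda+2)(H_2-H_1)$, we find
\begin{equation}\label{eq:comm}
t[P,H_1]=(2\lambda+2)H_1-(\lambda+2)H_2,\qquad t[P,H_2]=(\lambda+1)H_1-H_2 .
\end{equation}
Let $\eta$ be the variable dual to $v$. For fixed $(t,k)$, the fields $H_1,H_2$ are Fourier multipliers with symbols $i\omega_1,i\omega_2$, where
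\[
\omega_1=t^\lambda\eta_j,\qquad \omega_2=t^\lambda\eta_j+\frac{t^{\lambda+1}}{\lambda+2}k_j .
\]
For $f\in X^\infty$ and $n\ge0$ we define the following functions of $(t,k)$:
\[
\mathcal E_n=\sum_{i=1,2}\norm{H_i^n\hat f}^2,\qquad \mathcal D_n=\sum_{i=1,2}|H_i^n\hat f|_D^2 .
\]

\begin{lemma}\label{lem:key}
For each $\eps>0$ there is $C_\eps$ such that, for all $n\ge1$, all $k$ and almost all $t\in(0,1)$,
\[
I_n:=n\sum_{i=1,2}\RE\big([P,H_i]H_i^{n-1}\hat f,\,H_i^n\hat f\big)\le\eps\,\mathcal D_n+C_\eps n^{2\lambda}\,\mathcal D_{n-1}.
\]
\end{lemma}

\begin{proof}
Let $\tilde f$ be the unitary Fourier transform of $\hat f(t,k)$ in $v$. By \eqref{eq:comm}, $I_n=\frac nt\int\Pi\,|\tilde f|^2d\eta$, with
\[
\Pi=\omega_1^{2n-1}\big((2\lambda+2)\omega_1-(\lambda+2)\omega_2\big)+\omega_2^{2n-1}\big((\lambda+1)\omega_1-\omega_2\big).
\]
Put $\rho=\max\{|\omega_1|,|\omega_2|\}$. Apart from $-\omega_2^{2n}$, each monomial in $\Pi$ contains a factor $\omega_1$. Also $-\omega_2^{2n}\le\omega_1^{2n}-\rho^{2n}$. Completing the square, we get
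\[
\Pi\le(4\lambda+6)|\omega_1|\rho^{2n-1}-\rho^{2n}\le(2\lambda+3)^2\omega_1^2\rho^{2n-2}.
\]
Since $2s\lambda=1$, we have $\omega_1^2\le|\omega_1|^{2s}\rho^{2-2s}=t|\eta_j|^{2s}\rho^{2-2s}$, and this cancels the factor $1/t$. By Young's inequality,
\[
\frac nt\,\Pi\le C|\eta|^{2s}\,n\rho^{2n-2s}\le|\eta|^{2s}\big(\eps\rho^{2n}+C_\eps n^{1/s}\rho^{2n-2}\big).
\]
Finally, $\rho^{2l}\le\omega_1^{2l}+\omega_2^{2l}$ and \eqref{eq:Hs} give $\int|\eta|^{2s}\rho^{2l}|\tilde f|^2d\eta\le C\mathcal D_l$ for every $l\ge0$. The lemma follows after rescaling $\eps$.
\end{proof}

\subsection{Energy estimates for smooth solutions}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
The numbers $A_n=\norm{H_1^nf}_X+\norm{H_2^nf}_X$ are finite, because $f\in X^\infty$.

\smallskip
\noindent\emph{Step 1: a recursive inequality.}
Let $n\ge1$. Since $[P,H_i]$ commutes with $H_i$,
\begin{equation}\label{eq:Hn}
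(P-\CL)H_i^nf=n[P,H_i]H_i^{n-1}f+R_i,\qquad R_i=[H_i^n,\CL]f+H_i^n\Gamma(f,f).
\end{equation}
To compute $R_i$, fix $t$ and apply to $\CL f$ and $\Gamma(f,f)$ the translation $e^{rH_i}$ in $(x,v)$. It shifts $v$ by $rt^\lambda e_j$. We use \eqref{eq:cov} and differentiate $n$ times at $r=0$, which is allowed by Lemmas \ref{lem:D} and \ref{lem:hol} since $f\in X^\infty$. The result is
\[
R_i=\sum_{p=1}^n\binom npt^{\lambda p}\CL^{(p)}H_i^{n-p}f+\sum_{p+q+l=n}\frac{n!}{p!\,q!\,l!}\,t^{\lambda p}\,\Gamma^{(p)}(H_i^qf,H_i^lf).
\]
Thus $R_i\in Y$, by Lemma \ref{lem:hol} and \eqref{eq:alg}. The first term on the right of \eqref{eq:Hn} also lies in $Y$: it is $t^{n\lambda-1}$ times an element of $X$, and $\lambda>1/2$. We may therefore apply \eqref{eq:energy} to each Fourier coefficient of $H_i^nf$. Summing over $i$ and using Lemma \ref{lem:key} with a small fixed $\eps$, we obtain
\[
\partial_t\mathcal E_n+\frac c2\,\mathcal D_n\le C\mathcal E_n+Cn^{2\lambda}\mathcal D_{n-1}+C\sum_{i=1,2}|\hat R_i|_{D'}^2,\qquad \mathcal E_n|_{t=0}=0 .
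\]
We apply Gronwall's inequality, take square roots and sum over $k$. With Lemma \ref{lem:hol} and \eqref{eq:alg}, this yields
\begin{equation}\label{eq:rec}
A_n\le Cn^\lambda A_{n-1}+C\sum_{p=1}^n\frac{n!}{(n-p)!}A_{n-p}+C\sum_{p+q+l=n}\frac{n!}{q!\,l!}A_qA_l .
\end{equation}

\smallskip
\noindent\emph{Step 2: summation.}
For $0<\kappa\le1/2$, let $a_n=\kappa^n(n!)^{-\tau}A_n$ and $\Sigma_N=a_0+\dots+a_N$. Since $\tau\ge\lambda$ and $\tau\ge1$, inequality \eqref{eq:rec} implies
\[
a_n\le C\sum_{p=1}^n\kappa^pa_{n-p}+C\sum_{p+q+l=n}\kappa^pa_qa_l .
\]
Sum this over $1\le n\le N$. In the last term at least one of $q,l$ is smaller than $N$. Hence there is $C_1\ge1$, independent of $N$ and $\kappa$, such that
\[
\Sigma_N\le a_0+C_1(\kappa+\Sigma_{N-1})\,\Sigma_N,\qquad N\ge1 .
\]
Choose $\kappa=1/(4C_1)$ and $\delta_1=1/(16C_1)$, so that $2a_0=4\norm f_X\le1/(4C_1)$. If $\Sigma_{N-1}\le2a_0$, then $\Sigma_N\le a_0+\frac12\Sigma_N$. By induction $\Sigma_N\le2a_0\le1$ for all $N$, and therefore
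\begin{equation}\label{eq:An}
A_n\le(4C_1)^n(n!)^\tau,\qquad n\ge0 .
\end{equation}

\smallskip
\noindent\emph{Step 3: ordinary derivatives.}
We now write $\omega_{1,j},\omega_{2,j}$ to show the dependence on $j$. We have $t^\lambda\eta_j=\omega_{1,j}$ and $t^{\lambda+1}k_j=(\lambda+2)(\omega_{2,j}-\omega_{1,j})$. So, for $0<t\le1$ and $n=m+|\beta|$,
\[
t^{(\lambda+1)m+\lambda|\beta|}\comi k^m|\eta^\beta|\le C^n\Big(1+\sum_{j=1}^3\big(|\omega_{1,j}|^n+|\omega_{2,j}|^n\big)\Big).
\]
Plancherel's theorem and \eqref{eq:An}, applied for $j=1,2,3$, give \eqref{eq:short}.
\end{proof}

\subsection{Approximation by smooth solutions}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
For $a\in\R^3$ with $|a|<1$, $u_0\in L^1_kL^2_v$ and $u\in X$, put
\[
\Phi(a,u_0,u)=u-S\big(u_0,\ (\CL_a-\CL)u+\Gamma_a(u,u)\big).
\]
By Lemmas \ref{lem:hol} and \ref{lem:lin} and by \eqref{eq:alg}, $\Phi$ is a $C^\infty$ map into $X$. It vanishes precisely when $u(0)=u_0$ and
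\begin{equation}\label{eq:fa}
Pu=\CL_au+\Gamma_a(u,u).
\end{equation}
At the origin, $\Phi=0$ and $\partial_u\Phi$ is the identity. The implicit function theorem provides $r\in(0,1)$ and a $C^\infty$ map $G$, defined for $|a|<r$ and $\norm{u_0}_{L^1_kL^2_v}<r$, with two properties. First, $G(a,u_0)$ solves \eqref{eq:fa} with initial value $u_0$. Second, every solution of \eqref{eq:fa} with $|a|<r$ and $\norm u_X<r$ equals $G(a,u(0))$.

Let $C_2\ge1$ bound the translations $T_a$, $|a|\le1$, on $D$, and take $\delta_2=r/(2C_2)$. Then $f=G(0,f(0))$. Let $g_0$ be a trigonometric polynomial in $x$ with coefficients in $C_c^\infty(\R^3_v)$, close to $f(0)$ in $L^1_kL^2_v$. The solution $g=G(0,g_0)$ of \eqref{eq:f} is then as close to $f$ in $X$ as we wish, and we may assume $\norm g_X<r/C_2$. It remains to show that $g\in X^\infty$.

For $|a|<r$ and $y\in\R^3$, consider the Galilean transform
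\[
g_{a,y}(t,x,v)=g(t,\,x+y+ta,\,v+a).
\]
This transformation commutes with $P$, so $g_{a,y}$ solves \eqref{eq:fa} by \eqref{eq:cov}. Since $\norm{g_{a,y}}_X\le C_2\norm g_X<r$, we conclude that
\[
g_{a,y}=G\big(a,\ g_0(\cdot+y,\cdot+a)\big).
\]
The right side is a $C^\infty$ function of $(a,y)$ with values in $X$. Its derivatives at $(0,0)$ are the distributions $\partial_x^\alpha(t\partial_x+\partial_v)^\beta g$, which therefore belong to $X$. Writing $\partial_v=(t\partial_x+\partial_v)-t\partial_x$, and noting that multiplication by $t$ preserves $X$, we obtain $g\in X^\infty$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
Take $\delta=\min\{\delta_1/2,\delta_2\}$. Proposition \ref{prop:dense} gives solutions $f_N\in X^\infty$ that converge to $f$ in $X$. For large $N$ they satisfy \eqref{eq:short}, by Proposition \ref{prop:apriori}. For each $(t,k)$ we have $\hat f_N(t,k)\to\hat f(t,k)$ in $L^2_v$, and so
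\[
\norm{\partial_v^\beta\hat f(t,k)}\le\liminf_{N\to\infty}\norm{\partial_v^\beta\hat f_N(t,k)} .
\]
Insert the weights, take the supremum over $t$, and apply Fatou's lemma to the sum over $k$.
\end{proof}

\section{Gevrey smoothing effect for all positive times}\label{sec:all}

We now prove Theorem \ref{thm:main}. Existence, uniqueness and positivity are given by Proposition \ref{prop:DLSS}. Decrease $\eps_0$ so that $C_0\eps_0\le\delta$. For every $t_0\ge0$, the function $f(t_0+\cdot)$ solves \eqref{eq:f} on $[0,1]$. By Proposition \ref{prop:DLSS}, \eqref{eq:alg} and Lemma \ref{lem:lin}(i), it belongs to $X$ and has norm at most $\delta$. Thus Theorem \ref{thm:short} applies to it.

The choice $t_0=0$ gives the part of \eqref{eq:sharp} with $t\le1$. For $t\ge1$, we take $t_0=t-1$ and use \eqref{eq:short} at time $1$, with $m+4$ in place of $m$. With $n=m+|\beta|$, this gives for every $k$
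\[
\sup_{t\ge1}\comi k^m\norm{\partial_v^\beta\hat f(t,k)}\le\comi k^{-4}\,C^{n+5}[(n+4)!]^\tau .
\]
Since $\sum_k\comi k^{-4}<\infty$ and $(n+4)!\le2^{n+4}\,4!\,n!$, we obtain \eqref{eq:sharp}, and hence \eqref{eq:DLL}.

By Plancherel's theorem and the inclusion $\ell^1\subset\ell^2$, estimate \eqref{eq:sharp} shows that $f(t)\in\CG^\tau\subset\CG^{\frac{1+2s}{2s}}$ for $t>0$. Cauchy's inequalities give $\norm{\partial^\beta\sqrt\mu}_{L^\infty}+\norm{\partial^\beta\mu}\le C\beta!$. So $F(t)\in\CG^\tau$ as well, by Leibniz's formula.

Finally we check smoothness in time. The function $f$ is continuous in $t$ with values in $L^1_kL^2_v$. Interpolating with \eqref{eq:sharp}, we see that $F$ is continuous for $t>0$ with values in $C^\infty(\T^3;\mathscr S(\R^3))$, where $\mathscr S$ is the Schwartz space. The operator $Q$ is continuous from $\mathscr S\times\mathscr S$ to $\mathscr S$. Indeed, it obeys Leibniz's formula, and by conservation of energy the $C^2(\mathbb S^2)$ norm of $\sigma\mapsto G_*'F'$ decays rapidly in $(v,v_*)$. Repeated use of \eqref{eq:B} now shows that $F$, and hence $f$, is smooth in $(t,x,v)$ for $t>0$. \qed

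\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:D}]
For $0<r\le2$, the set $\{v':d(v,v')\le r\}$ has measure at most $Cr^3/\comi v$. For $|v|\le4$ this holds because the set lies in the ball $|v'-v|\le r$. For $|v|>4$, the derivative of $|v'|^2/2$ in the direction of $v$ is at least $|v|/2$ on that ball. The set therefore meets each line parallel to $v$ in length at most $4r/|v|$, which gives the same bound. Summing over dyadic values of $r$ and using $s<1$, we get
\begin{equation}\label{eq:K}
\int_{d(v,v')\le2}K(v,v')\,d(v,v')^2\,dv'\le C\comi v^{\gamma+2s}.
\end{equation}
This shows that $\mathscr S$ embeds continuously in $D$. Combined with
\[
|\chi h-\chi'h'|\le\norm\chi_{L^\infty}|h-h'|+\norm{\nabla\chi}_{L^\infty}\,d(v,v')\,|h|,
\]
it also gives the bound for $\chi h$.

For $d>1$ we have $|h-h'|^2\le2d^2(|h|^2+|h'|^2)$. By \eqref{eq:K} and the symmetry of $K$, replacing the region $d\le1$ by $d\le2$ in the definition of $|\cdot|_D$ therefore yields an equivalent norm. Translating $v$ and $v'$ by $a$ changes $\frac12(|v|^2-|v'|^2)$ by $a\cdot(v-v')$. For $|a|\le1$ it thus changes $d$ by a factor between $1/2$ and $2$, and it changes the weights by bounded factors. This gives the bound for $T_ah$.

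Lastly, let $\chi,\psi\in C_c^\infty(\R^3)$ be supported in the unit ball, with $\chi(0)=1$ and $\int\psi=1$. For $h\in D$ and $0<\eps\le1$, the functions $\eps^{-3}\psi(\cdot/\eps)*(\chi(\eps\,\cdot)h)$ belong to $C_c^\infty$. They are bounded in $D$, by the two estimates just proved. As $\eps\to0$ they converge to $h$ in $L^2_v$, hence weakly in $D$. A weakly dense subspace of a Hilbert space is dense, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani and B. Wennberg, Entropy dissipation and long-range interactions, \emph{Arch. Ration. Mech. Anal.} 152 (2000), 327--355.

\bibitem{AHL} R. Alexandre, F. H\'erau and W.-X. Li, Global hypoelliptic and symbolic estimates for the linearized Boltzmann operator without angular cutoff, \emph{J. Math. Pures Appl.} 126 (2019), 1--71.

\bibitem{AMUXY10} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu and T. Yang, Regularizing effect and local existence for the non-cutoff Boltzmann equation, \emph{Arch. Ration. Mech. Anal.} 198 (2010), 39--123.

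\bibitem{AMUXY12} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu and T. Yang, The Boltzmann equation without angular cutoff in the whole space: I, Global existence for soft potential, \emph{J. Funct. Anal.} 262 (2012), 915--1010.

\bibitem{An} S. B. Angenent, Nonlinear analytic semiflows, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.

\bibitem{CHLZ} H. Chen, X. Hu, W.-X. Li and J. Zhan, Gevrey smoothing effect for the spatially inhomogeneous Boltzmann equations without cut-off, arXiv:1805.12543.

\bibitem{CLX} J.-L. Chen, W.-X. Li and C.-J. Xu, Sharp regularization effect for the non-cutoff Boltzmann equation with hard potentials, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 42 (2025), 933--970.

\bibitem{DLL} R. Duan, W.-X. Li and L. Liu, Gevrey regularity of mild solutions to the non-cutoff Boltzmann equation, \emph{Adv. Math.} 395 (2022), 108159; arXiv:2105.00474.

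\bibitem{DLSS} R. Duan, S. Liu, S. Sakamoto and R. M. Strain, Global mild solutions of the Landau and non-cutoff Boltzmann equations, \emph{Comm. Pure Appl. Math.} 74 (2021), 932--1020.

\bibitem{GS} P. T. Gressman and R. M. Strain, Global classical solutions of the Boltzmann equation without angular cut-off, \emph{J. Amer. Math. Soc.} 24 (2011), 771--847.

\bibitem{He} F. H\'erau, Short and long time behavior of the Fokker--Planck equation in a confining potential and applications, \emph{J. Funct. Anal.} 244 (2007), 95--118.

\bibitem{IS} C. Imbert and L. Silvestre, Global regularity estimates for the Boltzmann equation without cut-off, \emph{J. Amer. Math. Soc.} 35 (2022), 625--703.

\bibitem{LLW} W.-X. Li, L. Liu and H. Wang, On the radius of analyticity and Gevrey regularity for the Boltzmann equation, arXiv:2601.13560.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary value problems and applications}, Vol. I, Springer, 1972.

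\bibitem{Vi} C. Villani, Hypocoercivity, \emph{Mem. Amer. Math. Soc.} 202 (2009), no. 950.

\end{thebibliography}

\end{document}
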